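# The height of oriented Poisson percolation: critical overshoot and Gumbel fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristali, Junge and Durrett proved a shape theorem for Poisson percolation on the oriented square lattice. It gives the height $H$ of the cluster as $N+o(N)$, where $N$ is the level at which edges are critical. We determine $H-N$ up to constant factors and prove the shape theorem with a power-saving error. We also show that $H$ has Gumbel fluctuations on the scale of the correlation length. The Gumbel limit holds unconditionally along a set of times of logarithmic density one, and along all times if the correlation length is regularly varying. If the correlation length exponent $\nu$ exists, the fluctuation exponent is $\nu/(1+\nu)$, as they conjectured.

## 1. Introduction

Consider the lattice $\{(x,y)\in\mathbb Z^2:x+y\text{ even}\}$ with edges $(x,y)\to(x\pm1,y+1)$, and let $\ell_y$ be the set of sites at height $y$. In the *environment* $(p_y)$, the edges from $\ell_y$ to $\ell_{y+1}$ are open with probability $p_y$, all independently. We write $P_p$ for the constant environment and $p_c$ for its critical value.

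Fix $\beta>0$. Poisson percolation at time $t$ is the environment
$$p_y=1-e^{-t(y+1/2)^{-\beta}}=F\Big(\frac{y+1/2}{T}\Big),\qquad F(u)=1-(1-p_c)^{u^{-\beta}},\qquad T=\Big(\frac{t}{|\log(1-p_c)|}\Big)^{1/\beta}.$$
Let $N=\min\{y:p_y\le p_c\}=T+O(1)$. Let $\mathbb C$ be the cluster of the origin, $H$ its maximal height, and $l_y,r_y$ its extreme points at height $y$. Let $\alpha(p)$ be the edge speed, taken to be $0$ for $p<p_c$, and put $\Gamma(y)=\int_0^y\alpha(F(z/T))\,dz$.

### Previous results

Cristali, Junge and Durrett [CJD, Theorems 1 and 2] proved that $\mathbb C$ has limiting shape $\{|x|\le\Gamma(y),\,0\le y\le T\}$, with error $o(N)$. In particular $H=N+o(N)$. Their Theorem 4 gives Gaussian fluctuations of $r_y$ for $y\le(1-\eta)N$. They conjectured that $H$ has fluctuations of order $N^{0.634}$. Here $0.634$ stands for $\nu/(1+\nu)$, where $\nu\approx1.7338$ is the numerical value of the temporal correlation length exponent. I know of no later improvement for this model.

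Nolin [No] located the front in unoriented gradient percolation. At a *fixed* noncritical parameter, Yaglom-type limits for oriented percolation appear in [FKM, An], and Gumbel laws for maximal percolation clusters in [HR, HK]. These do not apply here, because the parameter at the top of $\mathbb C$ tends to $p_c$. D'Alimonte and Manolescu [DM] obtained Ornstein–Zernike asymptotics uniformly near criticality for the unoriented random-cluster model. Section 5 shares their idea of working in steps of one correlation length.

### New results

Define the correlation length $\xi$ by
$$m(p)=1/\xi(p)=-\lim_n\tfrac1n\log P_p(0\to\ell_n).$$
Put
$$\Lambda(y)=\sum_{N\le j<y}m(p_j),\qquad N_s=\min\{y:\Lambda(y)\ge s\log N\},\qquad \sigma=N_1-N.$$
Constants $c,C>0$ may depend on $\beta$ and change from line to line. "W.o.p." means with probability $1-O(N^{-k})$ for every $k$.

**Theorem 1 (height).** For all large $t$ we have $N^{1/2+c}\le\sigma\le N^{1-c}$ and
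$$P(c\sigma\le H-N<3\sigma)\ge1-4/N.$$
Moreover $\xi_*:=\xi(p_{N+4\sigma})\ge N^c$, and $\sup_yP(y\le H\le y+\xi_*/2)\le1-c$.

**Theorem 2 (Gumbel law).** Let $a=\min\{h:P(H\le h)\ge e^{-1}\}$ and $b=\xi(p_a)$. Then $\xi_*\le b\le C\sigma/\log N$ for large $t$. There is a set $\mathcal T$ with $\int_{\mathcal T\cap[1,u]}dt/t\sim\log u$ such that, as $t\to\infty$ in $\mathcal T$,
$$P\big((H-a)/b\le x\big)\to\exp(-e^{-x})\qquad(x\in\mathbb R).$$
If $\epsilon\mapsto\xi(p_c-\epsilon)$ is regularly varying at $0$, the limit holds as $t\to\infty$ without restriction.

**Corollary 3 (the conjecture).**

1. If $\xi(p_c-\epsilon)=\epsilon^{-\nu+o(1)}$, then $\sigma$ and $\xi_*$ both equal $N^{\nu/(1+\nu)+o(1)}$. So the upper and lower bounds on the fluctuations in Theorem 1 both have exponent $\nu/(1+\nu)$.
2. If $\xi(p_c-\epsilon)\sim C\epsilon^{-\nu}$, the Gumbel law holds without restriction, with
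$$a-N\asymp N^{\frac{\nu}{1+\nu}}(\log N)^{\frac1{1+\nu}},\qquad b\asymp(N/\log N)^{\frac{\nu}{1+\nu}}.$$

**Theorem 4 (shape).** W.o.p., $|r_y-\Gamma(y)|+|l_y+\Gamma(y)|\le N^{1-c}$ for all $y\le N$, and the Hausdorff distance between $\mathbb C$ and $\{|x|\le\Gamma(y),\,0\le y\le T\}$ is at most $N^{1-c}$.

We do not prove that $\nu$ exists or compute it. Nor do we remove the exceptional times in Theorem 2 without a hypothesis on $\xi$.

## 2. Crossing estimates

We use the Harris and BK inequalities, monotonicity in the environment, and time reversal. We also use planarity: paths that exchange order share a vertex, so pointwise maxima and minima of open paths are open. Large lengths are rounded down to even integers, and intervals have lattice endpoints. We suppress this rounding.

Let $X_y$ be the set of sites of $\ell_y$ reached from $\ell_0$. Let $R_y$ be the rightmost site reached from $(-\infty,0]\times\{0\}$, and $\tilde R_y$ the leftmost site reached from $[0,\infty)\times\{0\}$. The following facts are standard [Du].

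* $P_p(0\to\ell_n)\le e^{-nm(p)}$, and $m(p)>0$ for $p<p_c$.
* For $p\ge p_c$, $\alpha(p)=\lim E_pR_n/n=\inf E_pR_n/n\in[0,1]$. It is positive for $p>p_c$.
* If $\tilde R_j\le R_j$ for all $j\le y$, then $l_y=\tilde R_y$, $r_y=R_y$ and $\mathbb C\cap\ell_y=X_y\cap[l_y,r_y]$.

Let $\mathsf H_p(k,n)$ and $\mathsf V_p(k,n)$ be the probabilities that $[0,k]\times[0,n]$ is crossed from left to right and vertically, respectively. Our main input is due to Duminil-Copin, Tassion and Teixeira.

**Theorem A** ([DTT, Theorems 1.3 and 2.1]). There are integers $w_n$ and $c_1>0$ such that, for large $n$ and at $p=p_c$,
$$c_1\le\mathsf H(3w_n,n)\le\mathsf H(w_n,3n)\le1-c_1,\qquad c_1\le\mathsf V(w_n,3n)\le\mathsf V(3w_n,n)\le1-c_1.$$
There are also $\epsilon_0\in(0,1)$ and an increasing homeomorphism $g$ of $[0,1]$ such that, for all $p$ and large $k,n$,
$$\min\{\mathsf V_p(k,3n),\mathsf H_p(3k,n)\}\ge g\big(\min\{\mathsf V_p(k,\tfrac45\epsilon_0n),\mathsf H_p(\tfrac45k,\epsilon_0n)\}\big).\tag{2.1}$$

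The next lemma is essentially in [DTT].

**Lemma 2.1.** There is $\delta\in(0,1)$ such that the following hold for large $n$.

1. If all $p_y\le p_c$, a rectangle of width $x$ and height $2n$ is crossed from left to right with probability at most $Ce^{-cx/w_n}$.
2. If all $p_y\ge p_c$, it fails to be crossed vertically with probability at most $Ce^{-cx/w_n}$.
3. For $n'\ge n$, $cw_n\le w_{n'}\le C(n'/n)^{1-\delta}w_n$. In particular $w_n\le Cn^{1-\delta}$.

*Proof.* For (1) and (2), cut the rectangle into strips of width $w_n$. Part (1) and $\mathsf H(3w_k,k)\ge c_1$ give $w_k\le Cw_n$ for $k\le2n$. So only the upper bound in (3) for $n'=2^jn$ remains.

Work at $p_c$, and put $w=w_n$ and $e_n=ER_n^+$. By (1), $e_n\le Cw$. Vertical crossings of $[-w,0]\times[0,n]$ and $[w,2w]\times[0,n]$, together with a left-right crossing of $[-w,2w]\times[0,n]$, show that $P(R_n\ge w/2)\ge c$.

If $R_n>-w$, then either $[-2w,w]\times[0,n]$ is crossed vertically, or one of $[-2w,-w]\times[0,n]$ and $[0,w]\times[0,n]$ is crossed from left to right. By Harris, $P(R_n\le-w)\ge c_1^3$.

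Finally, $R_{2n}\le R_n+R_n'$ with $R'_n$ an independent copy of $R_n$. Hence $e_{2n}\le2e_n-cw\le(2-c')e_n$. Iterate this and use $e_n\asymp w_n$. ∎

**Lemma 2.2.** Let $p\le p_c$ and let $L\le\xi(p)$ be large. There is $W\asymp w_L$ with $\mathsf V_p(W,3L)\ge c$ and $\mathsf H_p(3W,L)\ge c$. For every $K$, also $\mathsf H_p(KW,L)\ge c_K>0$ once $L\ge L_0(K)$. The constants do not depend on $p$ or $L$.

*Proof.* We first show that, for an absolute constant $\eta>0$ and all even $k,l$ with $l\le\xi(p)$,
$$\max\{\mathsf V_p(9k,8l),\mathsf H_p(8k,9l)\}\ge\eta.\tag{2.2}$$
Suppose not, and tile the plane by $k\times l$ cells. Call $[0,k]\times[0,l]$ *active* if an open path from it reaches the top or a side of $[-8k,9k]\times[0,9l]$, and similarly for other cells. Such a path crosses a grid-aligned $9k\times8l$ rectangle vertically or a grid-aligned $8k\times9l$ rectangle horizontally. So a cell is active with probability at most $C\eta$.

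A path from $0$ to $\ell_{9lj}$ contains edge-disjoint witnesses for a sequence of $j$ active cells, with boundedly many choices for each successive cell. By BK, $P_p(0\to\ell_{9lj})\le(C\eta)^j$. If $C\eta\le e^{-10}$, this contradicts $l\le\xi(p)$.

Take $l=\epsilon_0L/9.5$, and let $k$ be the least even integer with $\mathsf V_p(9k,8l)\ge\eta$. Then $k\to\infty$ with $L$, uniformly in $p\le p_c$, and (2.2) gives $\mathsf H_p(8(k-2),9l)\ge\eta$. Now (2.1) gives the first two bounds with $W=9k$.

Lemma 2.1(1) gives $W\le Cw_L$. If $W\le3w_{L/j}$, then $\mathsf V_p(W,3L)\le(1-c_1)^j$, which is impossible for a large constant $j$. So $W\ge cw_L$.

For the last claim, apply the above at height $n=L/j$. This gives a width $v\ge cj^{\delta-1}W$. Take left-right crossings of $[2iv,(2i+3)v]\times[in,(i+1)n]$ for $0\le i<j$, and vertical crossings of $[(2i+2)v,(2i+3)v]\times[in,(i+2)n]$ for $0\le i<j-1$. They all exist with probability at least $c^{j}$, and they join into a left-right crossing of width $2jv\ge cj^\delta W$. Choose $j=j(K)$. ∎

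**Ladders.** Given $(p,L,W)$, let $J=[0,W]$, $J^+=[-W,2W]$ and $J_i=J+iW$. For $k\le3$, a *ladder* around $J$ on $[z,z+kL]$ consists of:

* two *walls*, which are vertical crossings of $[-W,0]\times[z,z+kL]$ and $[W,2W]\times[z,z+kL]$;
* in each of the $k$ slabs of height $L$, two *rungs*, which are a left-right and a right-left crossing of $J^+$.

If $p_y\ge p$ in these slabs, a ladder exists with probability at least $c$. In each slab, planarity gives two properties.

**(L1)** Each wall at the bottom of the slab is connected to both walls at the top.

**(L2)** Suppose an open path starts in $J$ at the bottom of the slab, or ends in $J$ at the top, and either spans the slab or reaches a side of $J^+$ within it. Then it meets a wall, or the part of a rung between the walls. So one of its vertices is reached from a wall at the bottom and is connected to a wall at the top.

**Lemma 2.3.** For small $\epsilon>0$, $\;c\epsilon^{1/\delta}\le m(p_c-\epsilon)\le C\epsilon^{2/(2-\delta)}$.

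*Proof.* Put $p=p_c-\epsilon$. The upper bound follows the idea of [CCFS]. Let $n=\epsilon^{-2/(2-\delta)}$, and let $E$ be the event that there is a two-slab ladder with $L=n$ and $W=w_n$. It depends on $k\le C\epsilon^{-2}$ edges. By Cauchy–Schwarz applied to the likelihood ratio,
$$c\le P_{p_c}(E)^2\le P_p(E)\Big(1+\frac{\epsilon^2}{p(1-p)}\Big)^k\le CP_p(E).$$
The ladders on $[jn,(j+2)n]$, $j\ge0$, are joined by their rungs. Harris' inequality therefore gives $m(p)\le C/n$.

For the lower bound we recall Durrett's coupling [Du, Section 3], which gives $E_{p_c}R_L-E_pR_L\ge2\epsilon L$. Raise the parameter one layer at a time. With probability at least $\epsilon$, this adds a site $x$ to the right of the set $A$ previously reached just above that layer. Write $R^A$ for the rightmost descendant of $A$ at height $L$. Then
$$R^{A\cup\{x\}}-R^A=(R^{\{x\}}-R^A)^+\ge R^{(-\infty,x]}-R^{(-\infty,x-2]},$$
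and the right side has mean $2$.

Take $L=\xi(p)$, which is large by the first part. Independent vertical crossings of strips of width $W$ give $E_pR_L\ge-CW$. Hence $2\epsilon L\le Cw_L\le CL^{1-\delta}$. ∎

## 3. Gluing

Fix $(p,L,W)$ as in Lemma 2.2. For a finite set $A\subset\ell_z$, put
$$f_{z,h}(A)=P(A\to\ell_h),\qquad\kappa(z,h)=f_{z,h}(J),\qquad\rho(A)=1+\operatorname{diam}(A)/W,$$
with $\kappa(z,h)=1$ if $h\le z$. A subset of $J\times\{z\}$ *escapes* if it is connected to the top or a side of $J^+\times[z,z+L]$. Let $u_z(A)$ be the maximum, over translates $J'$ of $J$, of the probability that $A\cap J'$ escapes. Note that $u_z(J)\ge c$.

**Lemma 3.1.** Suppose all $p_y\ge p$. Let $S$ be a set of sites of height at most $y-L$. Let $I$ be an interval or $\mathbb R$, and let $I^r$ be its $r$-neighbourhood. Then:

(a) $f_{z,h}(A)\ge c\,u_z(A)\,\kappa(z+2L,h)$;

(b) $P(S\to v\to\ell_h\text{ for some }v\in J^+\times\{y\})\ge c\,P(S\to J\times\{y\})\,\kappa(y+L,h)$ for $h\ge y$;

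(c) $P(S\to I^{3W}\times\{y+L\})\ge c\,P(S\to I\times\{y\})$.

*Proof.* Parts (a) and (b) follow from Harris, (L1) and (L2), using a ladder on $[z,z+3L]$ and on $[y-L,y+2L]$ respectively.

For (c), let $q$ be the left side, and let $A$ be the set of sites of $I^W\times\{y-L\}$ reached from $S$. Given $A$, let $e_i$ be the probability that $A\cap J_i$ escapes. Let $G_i$ be the event that it escapes and there is a ladder around $J_i$ on $[y-L,y+L]$. Then $G_i$ has conditional probability at least $ce_i$, and it implies the event defining $q$. The $G_i$ with $i$ in one residue class mod $3$ are conditionally independent. Hence
$$q\ge cE\min\Big(1,\sum_ie_i\Big)\ge cEf_{y-L,y}(A).$$
This settles the case $I=\mathbb R$.

Otherwise, require vertical crossings over $[y-L,y+L]$ of both components of $I^W\setminus I$. A path from $S$ to $I\times\{y\}$ either meets one of them or passes through $A$. By Harris, $cP(S\to I\times\{y\})\le q+Ef_{y-L,y}(A)\le Cq$. ∎

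For $A\subset\ell_z$, let $A'$ be its set of descendants in $\ell_{z+L}$. Let $(\Delta-1)W$ be the largest horizontal displacement of an open path from $A$ of length at most $L$.

**Lemma 3.2.** Suppose $p\le p_y\le p_c$ for all $y\ge z$. Then $\kappa(z,h)\asymp\kappa(z+L,h)$. For $h\ge z+L$ and $k\geq 0$,
$$c\,u_z(A)\kappa(z,h)\le f_{z,h}(A)\le C\rho(A)^2u_z(A)\kappa(z,h),\tag{3.1}$$
$$P(\Delta\ge k\mid A\to\ell_h)\le C\rho(A)^2e^{-ck}.\tag{3.2}$$
For $n\ge1$, $y=z+nL\le h$ and $q\in[p,p_c]$, both
$$\frac{\kappa(z,h)}{\kappa(z,y)\kappa(y,h)}\quad\text{and}\quad e^{nLm(q)}P_q(J\times\{0\}\to\ell_{nL})\quad\text{lie in }\Big[\frac1{Cn^2},\,Cn^2\Big].\tag{3.3}$$

*Proof.* If $\Delta\ge k>3$, then some $A\cap J_i$ escapes, and a rectangle of width $(k-3)W$ adjacent to $J_i^+$ is crossed horizontally. These two events are independent. So for all $k\ge0$,
$$P(A'\ne\emptyset,\ \Delta\ge k)\le C\rho(A)u_z(A)e^{-ck}.$$
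We also have $f_{z+L,h}(A')\le C\rho(A')\kappa(z+L,h)$ and $\rho(A')\le\rho(A)+2\Delta$. Therefore
$$P(\Delta\ge k,\ A\to\ell_h)\le C\rho(A)^2u_z(A)e^{-ck}\kappa(z+L,h).$$
Taking $A=J$ and $k=0$ gives $\kappa(z,h)\le C\kappa(z+L,h)$. Conversely, Lemma 3.1(a) gives $\kappa(z,h)\ge c\kappa(z+2L,h)\ge c'\kappa(z+L,h)$. The last display and Lemma 3.1(a) now give (3.1) and (3.2).

Let $\kappa_i=P(J\times\{z\}\to J_i\times\{y\})$. Lemma 2.1 gives $\kappa_i\le Ce^{-c|i|/n}$, while $\kappa(z,y)\ge c^n$. So the terms with $|i|>Cn^2$ sum to at most $\kappa(z,y)/2$. Consequently
$$\sum_i\kappa_i\le Cn^2\kappa(z,y),\qquad\max_i\kappa_i\ge\kappa(z,y)/(Cn^2).$$
A union bound and Lemma 3.1(b) give the first claim in (3.3). For the second, iterate the first $j$ times in the constant environment $q$, take $j$th roots, and let $j\to\infty$. ∎

Let $\pi_y(r)$ be the probability that $X_y$ meets a given interval of length $r$. The next lemma holds in every environment. It uses the reflection idea of Russo–Seymour–Welsh theory, as in [DTT].

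**Lemma 3.3.** Two intervals of length $d$ at distance $2r$ are both met by $X_y$ with probability at most $9\pi_y(d)^2/\pi_y(2r)^2$.

*Proof.* Reverse time, so that paths run from $I=[-d,0]$ and $[2r,2r+d]$ at height $0$ up to $\ell_y$. Let $E$ be the event that $I$ is connected to the line $x=r$ by height $y$. We claim that
$$P(E)\,\pi_y(2r)/2\le\pi_y(d).$$

On $E$, let $\gamma$ be the rightmost open path from $I$ to the lowest site $(r,\tau)$ of that line reached from $I$. Let $U$ be the closed region between $\gamma$ and its reflection in $x=r$, up to height $\tau$. The event that $\gamma$ takes a given value depends only on edges in $U$, because a competing path can be replaced by its pointwise maximum with $\gamma$.

For a fixed value of $\gamma$, any path from $[0,2r]$ to $\ell_y$ starts in $U$. Its last vertex in $U$ lies on $\gamma$ or on the reflection. By symmetry, $\gamma$ is connected to $\ell_y$ by edges outside $U$ with probability at least $\pi_y(2r)/2$. This proves the claim.

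Thus $I$ is connected, within $x\le r$, to $\ell_y$ or to the line $x=r$ with probability at most $3\pi_y(d)/\pi_y(2r)$. The mirror event is independent of this one, and both are necessary. ∎

## 4. Proofs of Theorems 1 and 4

For $2\le j\le N$ we have $p_c-p_{N+j}\asymp j/N$. Lemma 2.3 therefore gives $N^{1/2+c}\le\sigma\le N^{1-c}$, $\xi_*\ge N^c$, and $N_s-N=o(N)$ for fixed $s$.

By monotonicity, $m(p_{N+\sigma})\ge(\log N)/\sigma$. A union bound over the accessible sites at height $N+\sigma$ gives
$$P(H\ge N+(k+1)\sigma)\le3N^{1-k}.\tag{4.1}$$

Put $D=N^{1-\delta/2}$. By Lemma 2.1, the following event $\Omega$ holds w.o.p.:

* every rectangle $[jD/4,(j+1)D/4]\times[0,N]$ in $|x|\le10N$ is crossed vertically;
* no open path in $[-10N,10N]\times[N,2N]$ has horizontal extent $D/4$ or more.

Trace a path backwards until it meets one of these crossings. This shows that on $\Omega$, for $|x|\le5N$ and $N\le y\le2N$,
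$$x\in X_y\iff\ell_0\to(x,y)\text{ inside the strip }[x-D,x+D]\times\mathbb Z.\tag{4.2}$$

### The shape

Let $R^{x,y}_{y'}$ be the rightmost site of $\ell_{y'}$ reached from $(-\infty,x]\times\{y\}$. If $[R_y-d,R_y]\times[0,y']$ has a vertical crossing $\gamma$, then
$$R_{y'}^{R_y-d,\,y}\le R_{y'}\le R_{y'}^{R_y,\,y}.\tag{4.3}$$
The upper bound always holds. For the lower bound, planarity shows that the site of $\gamma$ at height $y$ is reached from $(-\infty,0]\times\{0\}$. Take the pointwise maximum of $\gamma$ and any path from $(-\infty,R_y-d]\times\{y\}$.

First apply (4.3) under $P_p$ with $p\ge p_c$, taking $y=n$, $y'=2n$ and $d=n^{1-\delta/2}$. By Lemma 2.1(2), the crossing fails with probability at most $Ce^{-n^c}$, and $E_pR_n^2\le Cn^2$. So $E_pR_{2n}\ge2E_pR_n-Cn^{1-\delta/2}$. Summing over dyadic scales gives
$$0\le E_pR_n-\alpha(p)n\le Cn^{1-\delta/2}\qquad\text{uniformly in }p\ge p_c.\tag{4.4}$$

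Return to Poisson percolation. Fix $y\le N$, and cut $[0,y]$ into $k\le2N^{\delta/4}$ slabs of height at most $n=N^{1-\delta/4}$. On $\Omega$, (4.3) gives
$$\sum_iU_i'-kD\le R_y\le\sum_iU_i.$$
Each of the two sums has independent terms. The $i$th term is distributed as the displacement of the right edge across slab $i$, started from a full half-line.

By (4.4) and monotonicity, both sums have mean $\Gamma(y)+O(n+kD)$. Each term is at most $n$, and by Lemma 2.1(2) truncating it below at $-n$ has negligible effect. Hoeffding's inequality bounds the deviations by $n\sqrt k\log N$ w.o.p. Hence w.o.p.
$$|R_y-\Gamma(y)|\le N^{1-\delta/9}\qquad\text{for all }y\le N,$$
and likewise for $-\tilde R_y$.

Below height $N^{1-\delta/10}$, all edges accessible from the origin are open w.o.p. Above that height, $\Gamma(y)\ge cN^{1-\delta/10}$. So $\tilde R_y\le R_y$ for all $y\le N$, which gives the estimate for $r_y$ and $l_y$. On $\Omega$, the gaps in $\mathbb C\cap\ell_y=X_y\cap[l_y,r_y]$ have length at most $D$ for $y\le N$. Together with (4.1) and the second part of $\Omega$, this proves Theorem 4. ∎

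We record a consequence. Put $\Gamma_\pm=\Gamma(N)\pm2N^{1-\delta/9}\asymp N$. Then w.o.p., for $N\le y\le2N$,
$$X_y\cap[-\Gamma_-,\Gamma_-]\subset\mathbb C\cap\ell_y\subset X_y\cap[-\Gamma_+,\Gamma_+].\tag{4.5}$$

### The height

**Lemma 4.1.** There is $s_0\in(0,1/4)$ such that, for large $t$,
$$\pi_y(r)^2\ge N^{-\delta/4}\,r/D\qquad(2\le r\le D,\ y\le N_{4s_0}).$$

*Proof.* A vertical crossing of a $W\times2L$ rectangle passes, at mid-height, through one of $\lceil W/r\rceil$ intervals of length $r$. So in the setting of Lemma 2.2,
$$P_p([0,r]\times\{0\}\to\ell_L)^2\ge cr/W\qquad(r\le W).\tag{4.6}$$
Let $\psi(y)=\min_{2\le r\le D}\pi_y(r)^2D/r$. The same argument at $p_c$ gives $\psi(y)\ge c$ for $y\le N$. Since $p_y$ decreases, time reversal shows that $\pi_y(r)$ is nonincreasing in $y$.

For $y>N$, take $p=p_y$ and $L=\min(\xi(p_y),N/8)$, so that $W\le D$. If $r\ge W$, Lemma 3.1(c) gives $7\pi_y(r)\ge\pi_y(r+6W)\ge c\pi_{y-L}(r)$. If $r\le W$, the time reversal of Lemma 3.1(a) and (4.6) give
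$$\pi_y(r)\ge c(r/W)^{1/2}\pi_{y-2L}(W)\ge c(r/W)^{1/2}\pi_{y-L}(W).$$
Only layers below $y$ are involved, and these have parameter at least $p$. Thus $\psi(y)\ge c\psi(y-L)$.

Iterate, with $y_0=y$ and $y_{i+1}=y_i-L_i$, until $y_n\le N$. The $L_i$ are nondecreasing, so for any $K>1$ at most $\log N/\log K$ indices satisfy $L_{i+1}>KL_i$. For any other index $i\le n-3$, we have $L_{i+1}<y-N=o(N)$, so $L_{i+1}=\xi(p_{y_{i+1}})$ up to rounding. Hence
$$\Lambda(y_i)-\Lambda(y_{i+1})\ge L_i\,m(p_{y_{i+1}})\ge1/(2K).$$
It follows that $n\le2+\log N/\log K+2K\Lambda(y)$. Choose $K$ large and then $s_0$ small. This gives $\psi(y)\ge c^{n+1}\ge N^{-\delta/4}$. ∎

Take $y=N_{4s_0}$, and choose $cN^{\delta/2}$ intervals of length $D$ in $[-\Gamma_-,\Gamma_-]$ at mutual distance at least $3D$. Each is met by $X_y$ with probability at least $N^{-\delta/8}$. The localized versions (4.2) of these events are independent. By (4.5),
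$$H\ge N_{4s_0}\quad\text{w.o.p.}\tag{4.7}$$
Convexity of $\Lambda$ gives $N_{4s_0}-N\ge c\sigma$. With (4.1), this proves the two-sided bound in Theorem 1.

Now apply Lemma 3.1(c) with $S=\{0\}$, $I=\mathbb R$ and $L=\xi_*\le\sigma/\log N$. For $N\le y\le N+3\sigma$ it gives $P(H\ge y+L)\ge cP(H\ge y)$, so $P(y\le H<y+L)\le1-c$. For other $y$ this probability is $o(1)$. Theorem 1 is proved. ∎

These estimates also give $N_{4s_0}\le a\le N+3\sigma$. Since $m(p_a)\ge\Lambda(a)/(a-N)$, the bounds on $b$ in Theorem 2 follow.

## 5. A near-critical ratio limit theorem

Fix $M$, and let $(p,L,W)$ be as in Lemma 2.2 with $L\ge L_0(M)$. Call an environment *admissible* if $p\le p_y\le\bar p$ for all $y$, where $\xi(\bar p)\le ML$. Constants in this section may depend on $M$. By (3.3) and monotonicity, admissible environments satisfy
$$\kappa(z,z+nL)\le Ce^{-c_0n}.\tag{5.1}$$

Let $A_0\subset\ell_0$ be finite and nonempty, and let $A_j$ be its set of descendants in $\ell_{jL}$. Write $\rho_j=\rho(A_j)$, and let $\Delta_j$ be the variable $\Delta$ associated with $A_j$. Put $P^*=P(\cdot\mid A_0\to\ell_h)$. Under $P^*$, the sequence $(A_j)_{jL\le h}$ is a Markov chain with translation-invariant transition probabilities.

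**Lemma 5.1 (tightness).** In an admissible environment, $E^*\rho_n\le C(1+\rho_0^2e^{-c_0n/2})$ whenever $nL\le h$.

*Proof.* Put $x_j=E^*\rho_j$. For $j<n$, (3.2) gives $E^*[\Delta_j^2\mid A_j]\le C(1+\log\rho_j)^2$. Hence
$$E^*\Delta_j\le E^*\Delta_j^2\le Cx_j^{1/2}.\tag{5.2}$$

Let $\gamma$ be the first open path from $A_0$ to $\ell_h$ in some fixed order. Given $\gamma$, the other edges are conditioned on a decreasing event. By Harris, they are dominated by the product measure.

For $0\le j<n$, let $B_j$ be the event that an open path, edge-disjoint from $\gamma$, joins a vertex of $\gamma$ with height in $[jL,(j+1)L)$ to $\ell_{nL}$. Define $B_{-1}$ in the same way, with the path starting from $A_0$.

Suppose this piece of $\gamma$ has width $dW$, so that $d\le2\Delta_j$. Under the product measure, Lemma 2.1(1) shows that the piece reaches on average at most $C(1+d)$ intervals $J_i$ at height $(j+1)L$. With (5.1) and (5.2), this gives
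$$P^*(B_j)\le Cx_j^{1/2}e^{-c_0(n-j)},\qquad P^*(B_{-1})\le C\rho_0e^{-c_0n}.$$

Let $\tau$ be the least $j$ for which $B_j$ occurs, or $n$ if there is none. If $\tau\ge0$, all of $A_n$ descends from the vertex of $\gamma$ at height $\tau L$. Therefore
$$\rho_n\le1+\rho_0\mathbf 1_{\tau=-1}+2\sum_{i<n}\Delta_i\mathbf 1_{\tau\le i}.$$

Put $g_n=1+\rho_0^2e^{-c_0n/2}$ and $\Theta=1\vee\max_{nL\le h}x_n/g_n$. For $j\le n$ we have $x_j\le\Theta g_ne^{c_0(n-j)/2}$. Hence
$$E^*\Delta_i^2\le C(\Theta g_n)^{1/2}e^{c_0(n-i)/4},\qquad P^*(\tau\le i)\le C(\Theta g_n)^{1/2}e^{-3c_0(n-i)/4}.$$
Cauchy–Schwarz gives $x_n\le Cg_n+C(\Theta g_n)^{1/2}$. Thus $\Theta\le C+C\Theta^{1/2}$, and so $\Theta\le C$. ∎

Call $A\subset\ell_z$ *$K$-good* if $\rho(A)\le K$ and $u_z(A)\ge K^{-3}$.

**Lemma 5.2 (coupling).** Consider an admissible environment with $L\ge L_0(M,K)$. Let $A,B\subset\ell_0$ be $K$-good and let $h\ge3L$. The conditioned chains started from $A$ and $B$ can be coupled to agree up to translation after two steps, with probability at least $c_K>0$.

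*Proof.* Translate both sets into $[0,KW]$, and put $S=A\cup B$. Let $\mathcal G$ be the event that $A\to\ell_{2L}$, $B\to\ell_{2L}$ and $S\to\ell_h$. By Harris and Lemma 3.1(a), $P(\mathcal G)\ge c_Kf_{0,h}(S)$.

Let $\gamma_l$ and $\gamma_r$ be the leftmost and rightmost open paths from $S$ to $\ell_{2L}$. Let $\mathcal C$ be the event that both stay in $|x|\le K'W$. Apply (5.2), Lemma 5.1 and Markov's inequality to the chain started from $S$. For $K'$ large in terms of $K$, they give $P(\mathcal G\cap\mathcal C)\ge\frac12c_Kf_{0,h}(S)$.

Condition on $\gamma_l$, $\gamma_r$ and all edges not strictly between them. The remaining edges have the product law. Let $\mathcal R$ be the event that they connect $\gamma_l$ to $\gamma_r$ in the first slab, and $\gamma_r$ to $\gamma_l$ in the second. Connections of length zero are allowed. A horizontal crossing of $[-K'W,K'W]$ contains such a connection. So on $\mathcal C$, the conditional probability of $\mathcal R$ is at least $\mathsf H_p(2K'W,L)^2$. Both $\mathcal R$ and $\mathcal G$ are increasing in the remaining edges. By Harris and Lemma 2.2,
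$$P(\mathcal R\cap\mathcal G)\ge c_K'f_{0,h}(S).$$

On $\mathcal R$, every open path from $S$ to $\ell_{2L}$ meets both connections. Its starting point is therefore connected to the vertex $v$ of $\gamma_r$ at height $L$, and $v$ is connected to its endpoint. So on $\mathcal R\cap\mathcal G$, the sets $A$, $B$ and $S$ have the same descendants in $\ell_{2L}$.

The conditioned two-step law from $A$ is $Z\mapsto P(A_2=Z)f_{2L,h}(Z)/f_{0,h}(A)$, and similarly for $B$. Both denominators are at most $f_{0,h}(S)$. The two laws therefore have common mass at least $P(\mathcal R\cap\mathcal G)/f_{0,h}(S)\ge c'_K$. ∎

Write $\theta(z,h)$ for $f_{z,h}$ of a single site.

**Proposition 5.3 (loss of memory).** For every $\epsilon>0$ there is $n=n(\epsilon,M)$ with the following property. In an admissible environment, if $z$ is a multiple of $L$, $z\ge(4/c_0)L\log\rho(A)$, and $z+nL\le h\le h'$, then
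$$\left|\frac{f_{0,h'}(A)}{f_{0,h}(A)}-\frac{\theta(z,h')}{\theta(z,h)}\right|\le\epsilon.$$

*Proof.* Let $(j+2)L\le h$. By (3.1) and the bound $P(A_{j+1}\ne\emptyset\mid A_j)\le C\rho_ju_{jL}(A_j)$,
$$P^*\big(\rho_{j+1}\le K,\ u_{(j+1)L}(A_{j+1})<K^{-3}\,\big|\,A_j\big)\le C\rho_j/K.$$
Combine this with Lemma 5.1. There is $K=K(M)$ such that, for every $R$, a chain started from a state with $\rho\le R$ is $K$-good after $n_R=\lceil C\log R\rceil+1$ steps with probability at least $1/2$.

Run two conditioned chains, one from $A$ at height $0$ and one from a single site at height $z$. From height $z$ onward, both satisfy $E^*\rho_j\le C$. Proceed in rounds. In each round, run them independently for $n_R$ steps, and then for two more steps, using Lemma 5.2 if both are good. Once they agree up to translation, keep them together.

A round that starts with both states satisfying $\rho\le R$ succeeds with probability at least $c_K/4$. So the probability of failure after $k$ rounds is at most $(1-c_K/4)^k+Ck/R$. Choose $k$ and then $R$ to make this at most $\epsilon$, and take $n=k(n_R+2)+1$.

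The two ratios in the statement are the expectations, under the two chains, of $f_{y,h'}/f_{y,h}$ at height $y=z+(n-1)L$. This function is translation invariant and takes values in $[0,1]$. ∎

**Proposition 5.4 (ratio limit).** Fix $M$. Consider a sequence of environments with $p\le p_y\le\bar p$, $\xi(p)\to\infty$ and $\xi(\bar p)\le M\xi(p)$. Take heights $a$ and nonempty finite sets $A\subset\ell_0$, and put $b=\xi(p_a)$. Assume that
$$a/b\to\infty,\qquad\log(1+\operatorname{diam}(A)/w_b)=o(a/b),$$
and that $\sup_{|y-a|\le Kb}|b\,m(p_y)-1|\to0$ for every $K$. Then for every real $x$,
$$f_{0,a+xb}(A)/f_{0,a}(A)\to e^{-x}.$$

*Proof.* Let $h\le h'$ be the heights $a$ and $a+xb$ in increasing order. Fix a small $\epsilon<1/M$ and take $L=\epsilon b\le\xi(p)$. The environments are then admissible with $2M/\epsilon$ in place of $M$. Let $n$ be given by Proposition 5.3.

Let $z$ be the largest multiple of $L$ with $z\le h-nL$. Our assumptions give $z\ge(4/c_0)L\log\rho(A)$ eventually. Let $G$ be the least multiple of $L$ with $z+G\ge h'+2L$. Let $q_-$ and $q_+$ be the minimum and maximum of $p_y$ on $[z,z+G)$. Since $G=O(b)$,
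$$G\,(m(q_-)-m(q_+))\to0,\qquad b\,m(q_+)\to1.$$
Write $\theta_j=P_{q_+}(0\to\ell_j)$.

*Step 1: the constant environment.* We claim that for $j\ge nL$ and $k\ge1$,
$$|\theta_{j+k}/\theta_j-e^{-km(q_+)}|\le\epsilon.\tag{5.3}$$
For large $j'$, condition on the cluster at height $(j'-j)\bmod L$. Its diameter is at most $2L$. Proposition 5.3 then shows that $\theta_{j'+k}/\theta_{j'}$ is within $\epsilon$ of $\theta_{j+k}/\theta_j$. The geometric means of these ratios along $j',j'+k,\dots$ converge to $e^{-km(q_+)}$. This proves (5.3).

*Step 2: replacing $q_+$ by $q_-$.* For an integer $Q$ and $0\le i\le Q$, let *hybrid $i$* be the environment equal to $q_+$ below height $iG$ and to $q_-$ from there on. Let $v_i$ be its probability of $0\to\ell_{QG}$. As $Q\to\infty$,
$$Q^{-1}\log(v_Q/v_0)\to G(m(q_-)-m(q_+)).$$
So for each term of our sequence we can choose $Q$ and $i<Q$ with $v_i\ge(1-\eta)v_{i+1}$, where $\eta\to0$ along the sequence.

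Couple hybrids $i$ and $i+1$ monotonically. Let $j\in[iG,(i+1)G-L]$ be a multiple of $L$. Let $\mathcal E$ be the event that the cluster in hybrid $i$ does not reach $\ell_j$. In hybrid $i+1$, let $B$ be the cluster at height $j$, and put
$$\phi=f_{j,QG}(B)/\kappa(j,QG),\qquad\phi'=f_{j,j+L}(B).$$
The choice of $i$ gives $E[\phi\mathbf 1_{\mathcal E}]\le\eta E\phi$. By (3.1), each of $\phi,\phi'$ is at most $C\rho(B)^2$ times the other. By Lemma 5.1, $E[\rho(B)\phi]\le CE\phi$ and $E[\rho(B)\phi']\le CE\phi'$.

In particular, $E\phi\le2E[\phi;\rho(B)\le2C]\le C'E\phi'$. Splitting according to whether $\rho(B)>R$ then gives
$$E[\phi'\mathbf 1_{\mathcal E}]\le(C/R+CR^2\eta)\,E\phi'.$$
Let $R\to\infty$ slowly. Since $\phi'\le1$ and $E\phi'=\theta_{j+L}$, we obtain
$$P(\mathcal E^c)\ge(1-o(1))\,\theta_{j+L}.\tag{5.4}$$

*Step 3: the given environment.* Let $\theta'_j$ be the probability of $0\to\ell_j$ in the environment made of $iG$ layers of $q_+$ followed by $p_z,p_{z+1},\dots$. Let $iG+nL\le j\le(i+1)G-2L$. Apply (5.4) at the next multiple of $L$, and then (5.3). Eventually,
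$$\theta_j\ge\theta'_j\ge(1-o(1))\theta_{j+2L}\ge(1-4\epsilon)\theta_j.$$

Take $j=iG+h-z$ and $k=h'-h$. By Proposition 5.3, both $f_{0,h'}(A)/f_{0,h}(A)$ and $\theta'_{j+k}/\theta'_j$ are within $\epsilon$ of $\theta(z,h')/\theta(z,h)$. By the last display and (5.3), $\theta'_{j+k}/\theta'_j$ is eventually within $10\epsilon$ of $e^{-|x|}$. Let $\epsilon\to0$. ∎

## 6. The Gumbel law

We index Poisson percolation by $T$; logarithmic densities in $t$ and in $T$ agree. Let
$$\mathcal D_M=\{T:m(p_{N_4})\le M\,m(p_{N_{s_0}})\}.$$

### Poisson approximation

For $T\in\mathcal D_M$, take $p=p_{N_4}$, $L=\xi(p)$, and $W$ from Lemma 2.2. On $[N_{s_0},N_4]$ we have $m(p_y)\asymp1/L$, with constants depending on $M$. So this interval has length $O(L\log N)$. When applying Sections 3 and 5, we freeze the environment at $p$ above $N_4$. This affects none of the events below.

Put $W_1=W\log^3N$, $W_2=W\log^4N\le D$ and $I_j=[jW_2,(j+1)W_2]$. Choose a starting height $z\in[N_{s_0},N_{2s_0}]$, and define
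$$Y_j=f_{z,h}(X_z\cap I_j),\qquad\lambda(h)=\frac{2\Gamma(N)}{W_2}\,EY_0.$$

**Proposition 6.1.** As $T\to\infty$ in $\mathcal D_M$, uniformly in $z$ and in $h\in[N_{3s_0},N_3]$,
$$P(H<h)=e^{-\lambda(h)}+o(1),\tag{6.1}$$
$$\log\lambda(h)=\log\frac{N\pi_z(W)}{W}-\Lambda(h)+\Lambda(z)+o(\log N).\tag{6.2}$$

*Proof.* Write $f=f_{z,h}$, $\kappa=\kappa(z,h)$ and $\pi=\pi_z$. Let $\zeta$ denote any error that is $O(N^{-k})$ for every $k$.

*The mean.* Cut $[z,h]$ into pieces of height $nL$, with $n=\lceil\sqrt{\log N}\rceil$, and one shorter piece. Apply (3.3), bounding the environment on each full piece by its extreme values. The $O(n)$ cuts each cost $O(\log n)$ in the logarithm. The monotone Riemann sum and the shorter piece cost $O(n)$. Hence
$$\kappa=e^{-\Lambda(h)+\Lambda(z)}N^{o(1)}\le N^{-s_0+o(1)}.$$
We have $Y_j\le C\kappa\log^4N\cdot\mathbf 1\{X_z\cap I_j\ne\emptyset\}$, so $Y_j=o(1)$ uniformly. Lemmas 3.1(b) and 3.2 give $EY_0\ge c\pi(W)\kappa$. Thus $EY_0=\pi(W)\kappa N^{o(1)}$, which proves (6.2). Also $EY_0\ge N^{-C}$, by Lemma 4.1.

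*Concentration.* If $|j|W_2>4D$, then $|\operatorname{Cov}(Y_0,Y_j)|\le\zeta$, by (4.2). Otherwise, Lemmas 3.3 and 4.1 give
$$E[Y_0Y_j]\le N^{\delta/4+o(1)}\frac{D}{(1+|j|)W_2}(EY_0)^2.$$
For $|j|\le1$, Lemma 4.1 alone gives this bound.

Let $\sum$ run over any $(2+o(1))\Gamma(N)/W_2$ consecutive indices centred at $0$. Then
$$\operatorname{Var}\Big(\sum Y_j\Big)\Big/\lambda(h)^2\le N^{\delta/4+o(1)}D/N\to0.$$
So $\sum Y_j/\lambda(h)\to1$ in probability.

*Independence above $z$.* By Lemma 2.1, w.o.p. no open path in $[-5N,5N]\times[z,h]$ has horizontal extent $W_1$ or more. Hence, for sets $B_i\subset[-3N,3N]\times\{z\}$ at mutual distances greater than $2W_1$,
$$\prod_i(1-f(B_i))\le1-f\Big(\bigcup_iB_i\Big)\le\prod_i(1-f(B_i))+\zeta.\tag{6.3}$$
The first inequality is Harris', and it holds without any separation.

Let $G_j$ be the rightmost subinterval of $I_j$ of length $3W_1$, and put $Y_j'=f(X_z\cap G_j)$. The interval $I_0$ contains $c\log N$ separated translates of $G_0$. Apply (6.3) to their intersections with $X_z$. Since $Y_0=o(1)$, the values of $f$ on these sets sum to at most $2Y_0+\zeta$. By translation invariance, $EY_0'\le CEY_0/\log N$. So $\sum Y'_j/\lambda(h)\to0$ in probability.

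Since $f(X_z\cap I_j\setminus G_j)\ge Y_j-Y_j'$, (6.3) also gives
$$e^{-(1+o(1))\sum Y_j}\le1-f\Big(X_z\cap\bigcup I_j\Big)\le e^{-\sum Y_j+\sum Y_j'}+\zeta.$$
Both bounds differ from $e^{-\lambda(h)}$ by $o(1)$ in probability. By (4.5), $\mathbb C\cap\ell_z$ lies between two sets of the form $X_z\cap\bigcup I_j$. Taking expectations proves (6.1). ∎

By (6.2), $\lambda(N_2)\le N^{-1+2s_0+o(1)}\to0$. With (4.7), this gives $a\in[N_{4s_0},N_2]$. The definition of $a$ and (6.1) give
$$\lambda(a)\ge1-o(1),\qquad\lambda(a+1)\le1+o(1).\tag{6.4}$$
Substituting into (6.2),
$$\Lambda(a)-\Lambda(z)=\log\frac{N\pi_z(W)}{W}+o(\log N).\tag{6.5}$$

Call $T$ *$K$-flat* if $m(p_{a+Kb})\le(1+1/K)\,m(p_{a-Kb})$.

**Proposition 6.2.** Let $T\to\infty$ along a sequence in $\mathcal D_M$ that is eventually $K$-flat for every $K$. Then $(H-a)/b$ converges to the Gumbel law.

*Proof.* We have $b\asymp L$ and $a-z\asymp L\log N$. Every nonempty $A\subset I_0$ satisfies $\log(1+\operatorname{diam}(A)/w_b)=O(\log\log N)$. So Proposition 5.4 applies with height $z$ as the origin. It applies to every sequence of such sets, hence uniformly over them. Averaging over $X_z$ gives $\lambda(a+xb)/\lambda(a)\to e^{-x}$.

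Since $\lambda$ is monotone and $b\to\infty$, this also gives $\lambda(a+1)/\lambda(a)\to1$. So $\lambda(a)\to1$, by (6.4). Now apply (6.1). ∎

### Almost all times are regular

Put $\mu(v)=m(F(1+v))$ and $\Phi(v)=\int_0^v\mu$. Then $\mu$ is nondecreasing, and $\Lambda(y)=T\Phi(y/T-1)+O(1)$ for $N\le y\le2N$.

**Lemma 6.3.** The complement of $\mathcal D_M$ has upper logarithmic density at most $C/\log M$, with $C$ independent of $M$.

*Proof.* The function $\chi(\tau)=-\log\mu(\Phi^{-1}(e^{-\tau}))$ is nondecreasing. For small $v$ we have $\Phi(v)\le\mu(v)\le1$, so $0\le\chi(\tau)\le\tau$ for large $\tau$.

Put $\tau=\log(T/\log T)$. If $T$ is large and $T\notin\mathcal D_M$, then $\chi(\tau+C)-\chi(\tau-C)>\log M$, where $C$ depends only on $s_0$. The integral of this difference over $\tau\le U$ is at most $2CU+O(1)$. Apply Markov's inequality, and note that $d\tau/d\log T\to1$. ∎

**Lemma 6.4.** For fixed $M$ and $K$, the set of $T\in\mathcal D_M$ that are not $K$-flat has logarithmic density zero.

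*Proof.* Put $v_T=a/T-1$. We first show that $v_T$ cannot stay at one place as $T$ grows. Fix $\eta\in(0,1/2)$. We claim that for large $T,T'\in\mathcal D_M$ with $1+\eta\le T'/T\le3/2$,
$$T\big(\Phi(v_T)-\Phi(v_{T'})\big)\ge s_0\eta\log T.\tag{6.6}$$

Use primes for objects associated with $T'$. Define $v$ by $T\Phi(v)=1.1s_0\log T$. Then $z=\lfloor T(1+v)\rfloor$ and $z'=\lceil T'(1+v)\rceil$ are permitted starting heights in the two systems. We have $z'\ge z$, and $p'_{z'-j}\le p_{z-j}$ for $1\le j\le z$. So $\pi'_{z'}\le\pi_z$, by time reversal. Also $L\asymp1/\mu(v)\asymp L'$, and hence $W\asymp W'$. Therefore (6.5) gives
$$T'\big(\Phi(v_{T'})-\Phi(v)\big)\le T\big(\Phi(v_T)-\Phi(v)\big)+o(\log T).$$
Since $a\ge N_{4s_0}$, we have $T(\Phi(v_T)-\Phi(v))\ge2s_0\log T$. Together with $T'/T\geq 1+\eta$, this proves (6.6).

Now let $T_0$ be large. Suppose that $T_1<\dots<T_k$ lie in $\mathcal D_M\cap[T_0,3T_0/2]$, are not $K$-flat, and have successive ratios at least $1+\eta$. Each $T_i$ gives an interval around $v_{T_i}$ across which $\mu$ grows by a factor greater than $1+1/K$, while $T_0\Phi$ grows by only $O_{K,M}(1)$. By (6.6), these intervals are disjoint.

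Define $v_0$ by $T_0\Phi(v_0)=1.1s_0\log T_0$. By the definition of $\mathcal D_M$, $\mu$ lies in $[\mu(v_0)/M,\,M\mu(v_0)]$ on all these intervals. Hence
$$k\le k_0:=\frac{2\log M}{\log(1+1/K)}.$$
So for large $T_0$, the non-flat part of $\mathcal D_M\cap[T_0,3T_0/2]$ has $dT/T$-measure at most $2k_0\eta$. Since $\eta$ is arbitrary, the lemma follows. ∎

**Proof of Theorem 2.** Let $d(T)$ be the Kolmogorov distance between the law of $(H-a)/b$ and the Gumbel law. Fix $\epsilon$ and $M$. By Proposition 6.2, there is $K$ such that $d(T)\le\epsilon$ for all large $K$-flat $T\in\mathcal D_M$. By Lemmas 6.3 and 6.4, the set $\{d>\epsilon\}$ has upper logarithmic density at most $C/\log M$. Since $M$ is arbitrary, it has density zero.

If $T_k\uparrow\infty$ fast enough, the set $\bigcup_k\big(\{d>1/k\}\cap[T_k,T_{k+1})\big)$ also has density zero. Its complement gives $\mathcal T$.

Now suppose that $\xi(p_c-\epsilon)$ is regularly varying with index $-\nu$. Then $\mu$ is regularly varying with index $\nu$, and Karamata's theorem gives $\Phi(v)\sim v\mu(v)/(1+\nu)$. So $N_s-N\sim s^{1/(1+\nu)}\sigma$, and all large $T$ lie in a single $\mathcal D_M$. Moreover
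$$a-N\asymp\sigma,\qquad b\asymp\sigma/\log N.\tag{6.7}$$
As $b=o(a-N)$, regular variation shows that for every $K$, all large $T$ are $K$-flat. Proposition 6.2 applies. ∎

**Proof of Corollary 3.** In case 1, the relation $T\Phi(\sigma/T)\sim\log N$ gives $\sigma=N^{\nu/(1+\nu)+o(1)}$. Then $\xi_*=(N/\sigma)^{\nu+o(1)}=N^{\nu/(1+\nu)+o(1)}$. In case 2, the same relation gives $\sigma^{1+\nu}\asymp N^\nu\log N$, and (6.7) gives the stated orders. ∎
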